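\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\iocp}{\mathrm{iocp}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{{\mathbb{E}}}

\title{Induced Odd Cycle Packing Number and Independent Sets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\iocp(G)$ be the largest number of odd cycles whose disjoint union is an induced subgraph of $G$.
Dvo\v{r}\'ak and Pek\'arek gave a randomized algorithm that, for an $n$-vertex graph $G$ with $\iocp(G)\le k$,
finds an independent set of size at least $\alpha(G)-n/t$ in time $O_{k,t}(n^{k+4})$.
We give a short self-contained proof of their theorem, with the running time reduced to $O_{k,t}(n^3)$.
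One random sample of constant size makes the degrees small. After that, $\iocp$ can be decreased by deleting
either the neighborhood of a shortest odd cycle or two breadth-first layers.
The same argument yields a deterministic algorithm running in time $O_{k,t}(n^5)$.
\end{abstract}

\section{Introduction}

A largest independent set of a bipartite graph can be found in polynomial time, and much work has gone into
extending this to graphs whose odd cycles are restricted rather than forbidden.
One such restriction comes from geometry. Bonnet et al.~\cite{BGKRS} discovered that in the complement of an
intersection graph of disks, any two disjoint odd cycles are joined by an edge.
Bonamy et al.~\cite{indoc} established the same for unit balls in $\mathbb{R}^3$.

The corresponding parameter is the \emph{induced odd cycle packing number} $\iocp(G)$, the largest size of
a family of disjoint induced odd cycles of $G$ with no edges between distinct members.
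Bonamy et al.~\cite{indoc} designed a randomized efficient polynomial-time approximation scheme (EPTAS) for the
independence number $\alpha(G)$ when $\iocp(G)$, the ratio $|V(G)|/\alpha(G)$, and the VC dimension of $G$ are all bounded.
Dvo\v{r}\'ak and Pek\'arek dispensed with the last of these conditions.

\begin{theorem}[Dvo\v{r}\'ak and Pek\'arek~\cite{DP}]\label{thm-dp}
Given integers $k\ge 0$ and $t\ge 1$ and an $n$-vertex graph $G$ with $\iocp(G)\le k$, a randomized algorithm
can find in time $O_{k,t}(n^{k+4})$ an independent set that with probability at least $1-1/e$ has size at least $\alpha(G)-n/t$.
\end{theorem}

Their proof, the only one we know of, first treats graphs of large odd girth by $2$-coloring most of the
vicinity of a shortest odd cycle. It then derives a trichotomy from a maximal packing of short odd cycles,
and runs a recursion that guesses which of the three outcomes holds. The recursion succeeds with
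probability $\Omega_{k,t}(n^{-k})$ and has to be repeated.

We derive Theorem~\ref{thm-dp} from two short lemmas, which need no packing, no coloring, and no repetition.
In Section~\ref{secDegree} we show that a graph of small maximum degree and bounded $\iocp$ becomes bipartite
after the deletion of few vertices. The main observation is that a long shortest odd cycle is covered, together with its neighbors,
by two balls with small boundaries and bipartite interiors.
In Section~\ref{secEPTAS} we reduce the general case to that of small maximum degree by computing one expectation.
This completes the proof, with running time $O_{k,t}(n^3)$.
Section~\ref{secVariants} shows that the argument can also be derandomized and that it extends to vertex weights.

Let us remark on the origin of the ingredients. The overall plan is that of Bonamy et al.~\cite{indoc}:
delete the neighbors of a sample of an optimal solution, distinguish whether a shortest odd cycle is short or long,
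and finish in a bipartite graph. Degrees are traded against odd girth already in~\cite{BGKRS}, and
high-degree vertices of the solution are exploited in~\cite{DP}.
Deleting a small breadth-first layer is Baker's technique~\cite{baker}. Graphs of large odd girth can be made bipartite
by cutting out balls, see~\cite{GKL,HR}, but the general bound has a logarithmic factor, which we avoid by using only two balls at a time.
Trying all subsets of a random sample is the exhaustive sampling of~\cite{AKK,GGR}, and
Lemma~\ref{lemma-sample} is a simple statement in the spirit of the container method of Kleitman and Winston~\cite{KW}.

\section{Graphs of small maximum degree}\label{secDegree}

For a set $Y$ of vertices, let $N[Y]$ consist of $Y$ and all neighbors of its vertices, and let $N(Y)=N[Y]\setminus Y$.
For a cycle $C$, we shorten $N[V(C)]$ to $N[C]$. Note that deleting vertices never increases $\iocp$.
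A shortest odd cycle has no chord, and thus $\iocp(H)=0$ exactly when $H$ is bipartite.

We rely on two textbook algorithms, both running in time $O(n^3)$ on $n$-vertex graphs.
A shortest odd cycle is found by breadth-first search from every vertex, and a largest independent set of a bipartite graph
is found from a maximum matching by K\H{o}nig's theorem.

\begin{lemma}\label{lemma-cut}
Let $b$ and $n$ be positive integers, and let $H$ be a non-bipartite graph with at most $n$ vertices and maximum degree
at most $n/(8b^2)$. In time $O(n^3)$, we can find a set $X\subseteq V(H)$ such that $|X|\le n/b$ and $\iocp(H-X)<\iocp(H)$.
\end{lemma}
\begin{proof}
Find a shortest odd cycle $C$ of $H$, and let $2m+1$ be its length. It suffices to choose $X$ so that no odd cycle of $H-X$
meets $N[C]$, since then $C$ can be added to any induced packing of odd cycles of $H-X$.
If $m<4b$, we take $X=N[C]$. Each vertex of this set has a neighbor in $C$, and thus $|X|\le 8b\cdot n/(8b^2)=n/b$.

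Hence, assume that $m\ge 4b$. All distances below are measured in $H$. Let $x$ and $y$ be vertices splitting $C$ into
paths of lengths $m$ and $m+1$. Every vertex of $N[C]$ is within distance $\lceil m/2\rceil+1\le m-2b+1$ of $x$ or of $y$.
For each of the $2b$ integers $r$ with $m-2b+1\le r\le m$, let
$$X_r=\{v\in V(H):\mathrm{dist}(x,v)=r\text{ or }\mathrm{dist}(y,v)=r\}.$$
Every vertex lies in at most two of these sets, so we can choose $r$ with $|X_r|\le 2n/(2b)=n/b$. We take $X=X_r$.

Suppose that an odd cycle $D$ of $H-X$ meets $N[C]$. By symmetry, some vertex of $D$ is at distance at most $r$ from $x$.
Along $D$, the distance from $x$ changes by at most one in each step and never equals $r$, so it is always less than $r$.
As $D$ is odd, the parity of this distance cannot alternate along $D$, and thus the ends of some edge of $D$ are
at the same distance $j<r\le m$ from $x$. This gives a closed walk of odd length $2j+1<2m+1$,
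and therefore an odd cycle shorter than $C$, a contradiction.
\end{proof}

\begin{corollary}\label{cor-sparse}
Let $k$, $b$, and $n$ be positive integers, and let $H$ be a graph with at most $n$ vertices, maximum degree
at most $n/(8b^2)$, and $\iocp(H)\le k$. In time $O(kn^3)$, we can find an independent set of $H$ of size at least $\alpha(H)-kn/b$.
\end{corollary}
\begin{proof}
While the graph is not bipartite, delete the set given by Lemma~\ref{lemma-cut}, always with the same $b$ and $n$.
This happens at most $k$ times, so at most $kn/b$ vertices are deleted. Return a largest independent set of the remaining bipartite graph.
\end{proof}

\section{EPTAS from a single sample}\label{secEPTAS}

Let $G$ be an $n$-vertex graph and let $q$ be a positive integer. For $S\subseteq V(G)$, let $H_q(S)$ be
the subgraph of $G-N(S)$ induced by the vertices whose degree in $G-N(S)$ is at most $n/q$.
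We show that if $S$ is a random sample of an independent set, then $H_q(S)$ retains almost all of this set.

Bonamy et al.~\cite{indoc} use the VC dimension to ensure that $N(S)$ contains \emph{every} vertex with many neighbors in the independent set.
We only need that few edges incident with the set survive, and this holds in all graphs.

\begin{lemma}\label{lemma-sample}
Let $q$ and $s$ be positive integers and let $I$ be an independent set in an $n$-vertex graph $G$.
Let $T=\{v_1,\ldots,v_s\}$, where the vertices $v_i$ of $G$ are chosen uniformly and independently at random.
Then the expected number of vertices of $I$ that do not belong to $H_q(T\cap I)$ is at most $qn/s$.
\end{lemma}
\begin{proof}
Let $G'=G-N(T\cap I)$, and note that $I\subseteq V(G')$. For $u\in V(G)$, let $d(u)$ be the number of neighbors of $u$ in $I$.
The vertex $u$ belongs to $G'$ exactly when $T$ contains none of these neighbors.
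Since $z(1-z)^s\le ze^{-sz}\le 1/s$ for $z\in[0,1]$, we have
\begin{equation}\label{eq-survive}
d(u)\cdot\Prob[u\in V(G')]=d(u)\Bigl(1-\frac{d(u)}{n}\Bigr)^s\le \frac{n}{s}.
\end{equation}
Counting the edges of $G'$ incident with $I$ in two ways, we obtain
$$\E\Bigl[\sum_{v\in I}\deg_{G'}v\Bigr]=\sum_{u\in V(G)}d(u)\cdot\Prob[u\in V(G')]\le\frac{n^2}{s}.$$
Each vertex of $I$ missing from $H_q(T\cap I)$ contributes more than $n/q$ to the sum on the left, and the claim follows.
\end{proof}

The algorithm does not know $T\cap I$, but it can try all subsets of $T$.
As $2/3>1-1/e$, the following statement implies Theorem~\ref{thm-dp}.

\begin{theorem}\label{thm-main}
Given integers $k\ge 0$ and $t\ge 1$ and an $n$-vertex graph $G$ with $\iocp(G)\le k$, a randomized algorithm
can find in time $O_{k,t}(n^3)$ an independent set that with probability at least $2/3$ has size at least $\alpha(G)-n/t$.
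\end{theorem}
\begin{proof}
If $k=0$, then $G$ is bipartite and we solve the problem exactly. Otherwise, let $b=2kt$, $q=8b^2$, and $s=6tq$.
Choose $T$ as in Lemma~\ref{lemma-sample}, apply Corollary~\ref{cor-sparse} to $H_q(S)$ for every $S\subseteq T$,
and return the largest of the resulting independent sets. This takes time $O(2^skn^3)$.

Fix a largest independent set $I$ of $G$. By Lemma~\ref{lemma-sample}, the graph $H_q(T\cap I)$ misses at most $qn/s=n/(6t)$
vertices of $I$ in expectation. By Markov's inequality, with probability at least $2/3$ it misses at most $n/(2t)$ of them.
In that case, the set found for $S=T\cap I$ has size at least
$$|I|-\frac{n}{2t}-\frac{kn}{b}=\alpha(G)-\frac{n}{t}.\qedhere$$
\end{proof}

Explicitly, the running time is $2^{O(k^2t^3)}n^3$.
For graphs with $\alpha(G)\ge n/c$, the choice $t=\lceil c/\varepsilon\rceil$ gives a $(1-\varepsilon)$-approximation, and thus an EPTAS.

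\section{Deterministic and weighted variants}\label{secVariants}

The distribution of $T$ entered the proof only through the bound (\ref{eq-survive}), for which pairwise independence is enough.
We can therefore use the two-point sampling of Chor and Goldreich~\cite{CG} and search the whole sample space.

\begin{theorem}\label{thm-det}
Given integers $k\ge 0$ and $t\ge 1$ and an $n$-vertex graph $G$ with $\iocp(G)\le k$, a deterministic algorithm
can find in time $O_{k,t}(n^5)$ an independent set of size at least $\alpha(G)-n/t$.
\end{theorem}
\begin{proof}
We may assume that $k\ge 1$. Let $b$, $q$, $s$, and $I$ be as in the proof of Theorem~\ref{thm-main}.
If $n<s$, we use brute force. Otherwise, find a prime $p$ with $n\le p\le 2n$, which exists by Bertrand's postulate,
and identify $V(G)$ with a subset of $\mathbb{Z}_p$. For each pair $(a,c)\in\mathbb{Z}_p^2$, run the algorithm of Theorem~\ref{thm-main} with
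$$T=\{a+ic:i=1,\ldots,s\}\cap V(G),$$
and return the best of these $p^2\le 4n^2$ results.

To see that some pair works, choose $(a,c)$ uniformly at random. Since $s\le p$, the elements $a+ic$ are uniform in $\mathbb{Z}_p$ and pairwise independent.
In the notation of the proof of Lemma~\ref{lemma-sample}, consider a vertex $u$ with $d(u)>0$, and let $Z$ count
the indices $i$ for which $a+ic$ is a neighbor of $u$ in $I$. Then $Z$ has mean $\mu=sd(u)/p$ and variance at most $\mu$,
so Chebyshev's inequality gives $\Prob[Z=0]\le 1/\mu$. Hence, $d(u)\cdot\Prob[u\in V(G')]\le p/s\le 2n/s$.
Using this in place of (\ref{eq-survive}), we see that $H_q(T\cap I)$ misses at most $2qn/s<n/(2t)$ vertices of $I$ in expectation,
and therefore also for some pair $(a,c)$. For this pair, the result has size at least $\alpha(G)-n/t$ as before.
\end{proof}

Since the case $k=0$ takes time $O(n^3)$, this shows that the running time in Theorem~\ref{thm-dp} can be achieved without randomness for every $k$.

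Finally, let us remark that Theorem~\ref{thm-main} extends to positive vertex weights $w$ of total $W$:
with probability at least $2/3$, we obtain an independent set whose weight is within $W/t$ of the maximum.
To see this, measure vertex sets by their weight, replace $n$ by $W$ except in the running times, let the degree of a vertex mean the
weight of its neighborhood, and sample each vertex $v$ with probability $w(v)/W$.
The proofs in Section~\ref{secDegree} are unchanged, with the bipartite case solved by a minimum cut computation.
In Lemma~\ref{lemma-sample}, $d(u)$ becomes the weight of the neighbors of $u$ in $I$, and the double counting reads
$$\E\Bigl[\sum_{v\in I}w(v)\deg_{G'}v\Bigr]=\sum_{u\in V(G)}w(u)\,d(u)\cdot\Prob[u\in V(G')]\le\frac{W^2}{s}.$$
Thus, the vertices of $I$ missing from $H_q(T\cap I)$ have expected total weight at most $qW/s$,
and the proof of Theorem~\ref{thm-main} applies with $I$ a heaviest independent set.

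\end{document}
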